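\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\sg}{\mathsf g}
\newcommand{\TV}{\mathsf D}
\title{The optimal rate of convergence to the stochastic zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how closely the rescaled characteristic polynomials of the circular beta ensembles can be coupled to their limit. For every $\beta>0$ and $\gamma<1$ there is a coupling with almost sure error $\exp(-\sqrt n\log^\gamma n)$ on compact sets, and no coupling achieves $\gamma=1$. The previous bound was $\log^3n/\sqrt n$.

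The coupling matches Taylor coefficients exactly. The law of the first $K$ coefficients is within $CK^4/n^2$ of its limit in total variation. The power of $n$ is sharp, and the distance tends to zero if and only if $K=o(\sqrt n)$. The proof compares $n$ and $n-1$ points through a differential equation for a negative power of the characteristic polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

On the scale of the eigenvalue spacing, the characteristic polynomial of a large random unitary matrix is close to a random entire function. This paper finds how close it can be, for all circular beta ensembles.

Fix $\beta>0$. Let $\theta_1,\dots,\theta_n$ have density $Z_n^{-1}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$ with respect to the uniform probability measure. Let $p_n$ be the polynomial with zeros $e^{i\theta_j}$ and $p_n(1)=1$, and set
\[
\zeta_n(z)=p_n(e^{iz/n})e^{-iz/2}=\prod_{j=1}^n\frac{\sin(\theta_j/2-z/(2n))}{\sin(\theta_j/2)}.
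\]
The limit $\zeta_\infty$ is the {\bf stochastic zeta function}. It is a real entire function of exponential type with $\zeta_\infty(0)=1$, and its zeros form the $\mathrm{Sine}_\beta$ process. It was constructed by Chhaibi, Najnudel and Nikeghbali \cite{CNN} for $\beta=2$ and by Valk\'o and Vir\'ag \cite{VV} for all $\beta$. Theorem 2 of \cite{VV}, which builds on the operator coupling of \cite{VVop}, gives a coupling and a random $C$ with
\begin{equation}\label{e:VV}
|\zeta_n(z)-\zeta_\infty(z)|\le\big(e^{|z|\log^3n/\sqrt n}-1\big)C^{|z|^2+1},\qquad z\in\mathbb C,\ n>1.
\end{equation}
The best possible rate turns out to be a stretched exponential.

\begin{theorem}[The optimal rate]\label{t:main}
Let $\beta>0$.
\begin{enumerate}[(i)]
\item For every $\gamma<1$ there is a coupling of all the $\zeta_n$ with $\zeta_\infty$, and a finite random $C$, such that
\[
|\zeta_n(z)-\zeta_\infty(z)|\le C|z|e^{|z|^2}\exp\big(-\sqrt n\log^\gamma n\big),\qquad z\in\mathbb C,\ n>1.
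\]
\item Let $a_n>0$. There is a coupling with
\[
P\Big(\sup_{|z|\le1}|\zeta_n(z)-\zeta_\infty(z)|\le e^{-a_n}\Big)\to1
\]
if and only if $a_n=o(\sqrt n\log n)$. In particular, (i) is false for $\gamma=1$.
\end{enumerate}
\end{theorem}

Part (ii) identifies all rates that are attainable in probability. For almost sure rates the theorem leaves a factor $(\log n)^{o(1)}$ in the exponent undecided.

The reason for the fast convergence is that many Taylor coefficients can be made exactly equal. Let $\TV_K(n)$ be the total variation distance between the laws of $(\zeta^{(k)}(0))_{1\le k\le K}$ for $\zeta=\zeta_n$ and for $\zeta=\zeta_\infty$.

\begin{theorem}[Taylor coefficients in total variation]\label{t:TV}
Let $\beta>0$. With positive constants depending on $\beta$ only:
\begin{enumerate}[(i)]
\item $\TV_K(n)\le CK^4/n^2$ for all $K,n\ge1$.
\item $\TV_K(n)\ge c/n^2$ for $K\ge4$ and $n\ge n_0$.
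\item $\TV_{K_n}(n)\to0$ if and only if $K_n=o(\sqrt n)$.
\end{enumerate}
\end{theorem}

The upper bounds in both theorems are proved in Section \ref{s:coupling} and the lower bounds in Section \ref{s:lower}. From \eqref{e:VV} we use only the convergence in law.

The threshold $\sqrt n$ has a simple explanation. The first $K$ coefficients determine the sums $\sum f(1/\lambda)$ over the zeros $\lambda$, for polynomials $f$ of degree $K$. The zeros are dense enough to matter for such polynomials in the range $|1/\lambda|\lesssim1/K$, and there the polynomials have resolution $1/K^2$. So the coefficients see the zeros up to distance $K^2$, and this has to be compared with the period $2\pi n$.

Convergence to $\zeta_\infty$ and its relatives is known for other ensembles, see Li and Valk\'o \cite{LV}, Assiotis \cite{As}, Najnudel and Nikeghbali \cite{NN}, and Lambert and Paquette \cite{LP}. We know of no earlier improvement of \eqref{e:VV} for general $\beta$. Corrections of order $n^{-2}$ are known for the correlation functions when $\beta=1$ or $\beta$ is even, see Forrester and Shen \cite{FS,FS2}, and for the number of points in an interval when $\beta=2$, see Cai \cite{Cai}. These results use determinantal, Pfaffian or Jack polynomial formulas. Theorem \ref{t:TV} gives this order for every $\beta$ and all bounded functions of the coefficients.

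The proof weights the ensemble by $|p(w)|^{-\beta}$, where $p$ is the monic characteristic polynomial. As $w$ moves from the center to the unit circle, the weight removes one point. The weight satisfies a second order equation of Belavin--Polyakov--Zamolodchikov type \cite{BPZ}. Such equations are classical for beta ensembles, see Kaneko \cite{Kan} and Desrosiers and Liu \cite{DL}. They are a form of the loop equations of Johansson \cite{Joh}, which Bourgade and Huang \cite{BH} used to characterize $\mathrm{Sine}_\beta$ for rational $\beta$; see \cite{Loop} for all $\beta$. In Section \ref{s:remove} we solve the equation approximately. The errors are derivatives of the test function, and Section \ref{s:smooth} removes these by an integration by parts in the style of Malliavin calculus.

\section{Moment bounds for tilted ensembles}

\subsection{The loop equation}

Throughout, $b=\beta/2$ and $N=n-1$, so $Z_n=\Gamma(1+bn)/\Gamma(1+b)^n$. Constants may depend on $\beta$ and on the order of a moment or derivative. They do not depend on $n$, $K$ or the point $w$ below.

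The rescaled points $x_j=n\theta_j$ lie on a circle, which we identify with $(-\pi n,\pi n]$. Set
\[
\nu=\sum_j\delta_{x_j}-\frac{dx}{2\pi},\qquad \xi_d=\sum_jd(x_j)\,\partial_{x_j},
\]
and let $H$ be the conjugate function operator on this circle. The divergence of a vector field with respect to a probability law is defined by $E[\xi Y]=-E[Y\Div\xi]$. All densities below are in $W^{1,1}$, so integration by parts is valid for every $\beta>0$.

For $|w|<1$ let $a=a_w(\theta)=w/(e^{i\theta}-w)$, and define
\[
A(w)=\sum_ja_w(\theta_j),\qquad A_2(w)=wA'(w),
\]
\[
\pp=1+2\Re a=\frac{1-|w|^2}{|e^{i\theta}-w|^2},\qquad \qq=-\Im a=\partial_\theta\log|e^{i\theta}-w|.
\]
We have $i\partial_\theta a=a(1+a)$ and
\begin{equation}\label{e:cot}
\frac{ia(\theta)-ia(\theta')}2\cot\frac{\theta-\theta'}2=\frac{a(\theta)+a(\theta')}2+a(\theta)a(\theta').
\end{equation}
Hence, for the circular beta ensemble,
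\begin{equation}\label{e:loop}
\Div\sum_jia(\theta_j)\partial_{\theta_j}=bA^2+bnA+(1-b)A_2.
\end{equation}

The {\bf tilted ensemble} $P_w$ is the circular beta ensemble $P_0$ weighted by $\prod_j|e^{i\theta_j}-w|^{-2b}$ and normalized. We write $E_w$ for its expectation and $E=E_0$.

\begin{lemma}\label{l:interlace}
$P_w$ and $P_0$ can be coupled so that the numbers of points in any arc differ by at most $2$.
\end{lemma}
\begin{proof}
Give the points independent Dirichlet$(b,\dots,b)$ weights $\gamma_j$. By Killip and Nenciu \cite{KN}, the measure $\sum\gamma_j\delta_{e^{i\theta_j}}$ has independent Verblunsky coefficients. The first one is $\alpha_0=\sum\gamma_je^{-i\theta_j}$. The classical Dirichlet identity $E(\sum\gamma_jc_j)^{-bn}=\prod c_j^{-b}$ with $c_j=|e^{i\theta_j}-w|^2$ shows that $P_w$ arises from the weight $(1+|w|^2-2\Re(w\alpha_0))^{-bn}$. This changes the law of $\alpha_0$ only.

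The points are the eigenvalues of the CMV matrix, and changing $\alpha_0$ is a unitary perturbation of rank at most two. The eigenvalues interlace under a perturbation of rank one.
\end{proof}

The next proof adapts the moment method of Bourgade, Mody and Pain \cite{BMP}.

\begin{lemma}\label{l:mom}
For $|z|<1$, $p\ge1$ and smooth periodic $f$ we have
\begin{align}
\|A(z)\|_{L^p(P_w)}&\le C|z|/(1-|z|),\label{e:Amom}\\
\|\nu(f)\|_{L^p(P_w)}+\|\nu(Hf)\|_{L^p(P_w)}&\le C\big(\|f\|_1\|f''\|_1\big)^{1/2},\label{e:lin}\\
E|A(z)|^2&=\frac{|z|^2}{b(1-|z|^2)^2}+O\Big(\frac1{n(1-|z|)^3}\Big).\label{e:var}
\end{align}
\end{lemma}
\begin{proof}
Let $\rho=|z|/(1-|z|)$ and $a=a_z$. Then $|a|\le\rho$ and $\sum_j|a(1+a)|\le2\rho\,\Re(n+A)$. Let $\hat E$ be the expectation under the law with density $\Re(n+A)/n\ge1/2$ relative to $P_0$. For an integer $p$, apply \eqref{e:loop} to $Y=A^{p-1}\bar A^p$ and take real parts:
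\[
\hat E|A|^{2p}\le C\rho\,\hat E|A|^{2p-1}+C\rho^2\hat E|A|^{2p-2}.
\]
H\"older's inequality gives \eqref{e:Amom} for $w=0$. The general case follows from Lemma \ref{l:interlace}, since $a$ has total variation at most $C\rho$.

For $Y=\bar A$, equation \eqref{e:loop} reads
\[
E\big[\bar A(bA^2+bnA+(1-b)A_2)\big]=E\sum_j|a|^2(1+\bar a)=\frac{n|z|^2}{(1-|z|^2)^2}.
\]
Now \eqref{e:var} follows from \eqref{e:Amom} and Cauchy's estimate for $A_2$.

For real $f$ let $I(y)=n^{-1}\int f(x)A(e^{i(x+iy)/n})dx$. The real and imaginary parts of $I(0+)$ are $\pi\nu(f)$ and $\pm\pi\nu(Hf)$. By \eqref{e:Amom} and Cauchy's estimate, $I(y)$ and $yI'(y)$ have $L^p$ norm at most $C\|f\|_1/y$. Integrating by parts twice, $I''(y)$ has norm at most $C\|f''\|_1/y$. Use $I(0+)=I(y)-yI'(y)+\int_0^ysI''(s)ds$ and optimize in $y$.
\end{proof}

\subsection{Regular configurations}

Fix a small absolute constant $\eps>0$, and set
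\[
\delta=\eps/20,\qquad L=K^2,\qquad \sigma=e^{-K^\delta},\qquad C_1=10^5.
\]
Until the end of Section \ref{s:remove} we assume $K\ge K_0$ and $n\ge C_0L$, with $K_0$ and $C_0$ large. Fix an even function $0\le\eta\le1$ that equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and satisfies $|\eta^{(k)}|\le C^{k+1}k!^2$ for all $k$, with $C$ independent of $k$.

Let $\Delta$ be the primitive of $\nu$ with $\int\eta\Delta=0$. For integers $|k|\le\pi n$ let $\Delta_k=\int\eta(x-k)\Delta(x)dx$. Summing over distinct indices, let
\[
S=\sum_{j_1,\dots,j_4}\eta\Big(\frac{x_{j_1}}{C_1L}\Big)\,\eta\Big(\sigma^{-2}\sum_{k<l}(x_{j_k}-x_{j_l})^2\Big).
\]
Define the open set of {\bf regular configurations} and a smooth cutoff supported in it:
\begin{align*}
\Omega_K&=\{S<1\text{ and }|\Delta_k|<3(K+|k|)^\delta\text{ for all }k\},\\
\chi_K&=\eta(4S)\prod_k\eta\big(\Delta_k/(K+|k|)^\delta\big).
\end{align*}
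Since $\Delta(x)+x/2\pi$ is nondecreasing, on $\Omega_K$ we have
\begin{equation}\label{e:rigid}
|\Delta(x)|\le C(K+|x|)^\delta.
\end{equation}
Also, on $\Omega_K$ no four points in $[-C_1L,C_1L]$ lie in an interval of length $\sigma/3$.

\begin{lemma}\label{l:cut}
For every $m$ we have $P_w(\chi_K\ne1)\le C_mK^{-m}$. Let $d,\tilde d$ depend smoothly on the configuration. Wherever $d$, $\tilde d$ and $\xi_{\tilde d}d$ are bounded by $1$ in $C^2$, we have
\[
|\xi_d\chi_K|+|\xi_{\tilde d}\xi_d\chi_K|\le CK^CY^2,
\]
where all moments of $Y$ under $P_w$ are bounded. For the first derivative it suffices that $|d|\le1$ everywhere and $|\partial_xd|\le1$ on $[-3C_1L,3C_1L]$.
\end{lemma}
\begin{proof}
We have $\Delta_k=\nu(f_k)$, where $f_k$ is a smoothed indicator of the arc from $0$ to $k$. A dyadic decomposition at the two endpoints writes $f_k$ as a sum of $O(\log(2+|k|))$ functions with $\|f\|_1\|f''\|_1\le C$. By \eqref{e:lin}, $\|\Delta_k\|_p\le C\log(2+|k|)$. Markov's inequality handles the factors of $\chi_K$ containing $\Delta_k$. It also shows that $Y=1+\#\{k:|\Delta_k|\ge(1+|k|)^\delta\}$ has bounded moments.

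Let $\Phi$ be the monic characteristic polynomial for $n-2$ points. By the Selberg--Morris integral, see \cite{KS},
\[
E|\Phi(1)|^{4b}=\prod_{j=0}^{n-3}\frac{\Gamma(1+bj)\Gamma(1+4b+bj)}{\Gamma(1+2b+bj)^2}\le Cn^{4b}.
\]
The two-point function of the $x_j$ under $P_0$ is at most
\[
C\frac{Z_{n-2}}{Z_n}\Big|\frac{x-x'}n\Big|^{2b}E|\Phi(e^{ix/n})\Phi(e^{ix'/n})|^{2b}\le C|x-x'|^{2b},
\]
by Cauchy--Schwarz. If $S\ne0$ under $P_w$, then the coupled configuration of Lemma \ref{l:interlace} has two points within distance $2\sigma$ in $[-3C_1L,3C_1L]$. So $P_w(S\ne0)\le CL\sigma$.

By \eqref{e:rigid}, the first two derivatives of $\Delta_k/(K+|k|)^\delta$ are bounded on $\Omega_K$, and at most $Y$ of these factors have a nonzero derivative. The derivatives of $x_j-x_k$ are $O(|x_j-x_k|)$, so each of the $O(L^4)$ relevant terms of $S$ has bounded derivatives.
\end{proof}

Let $K_i=2^iK$, and let $I$ be the largest index with $C_0K_I^2\le n$. Set
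\[
\chi=1-\prod_{i=0}^I(1-\chi_{K_i}).
\]
Since $K_I\asymp\sqrt n$, we have $P_w(\chi\ne1)\le C_mn^{-m}$ for every $m$.

\section{Smoothness of the law of the Taylor coefficients}\label{s:smooth}

\subsection{Vector fields on the coefficients}

Let $\varphi=\log\zeta_n$, viewed as a germ at $x=0$ with $\varphi(0)=0$. Let $J_K\varphi\in\R^K$ be its first $K$ Taylor coefficients. They carry the same information as those of $\zeta_n$. A {\bf test function} is $F=F(J_K\varphi)$, where $F$ is a constant plus an element of $C_c^\infty(\R^K)$. It is a smooth function of the configuration, because $-\varphi''(0)\to\infty$ when a point approaches $0$.

For analytic germs $v,h$ vanishing at $0$, let $\cV=\cV(v,h)$ be the derivative in the direction
\[
\dot\varphi=v\,\partial_x\varphi+h.
\]
This is an affine vector field on $\R^K$. We say that $\cV$ has {\bf order} $k$ and {\bf size} $M$ if $v,h$ are analytic and $|v|+|h|\le M|x/n|^k$ on $|x|\le n/2$.

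\begin{proposition}\label{p:smooth}
Let $\Re w\le0$ and $p>1$. Let $\cV,\cV'$ have size $1$ and orders $k,k'\in\{1,2\}$. For test functions with $|F|\le1$,
\begin{align*}
|E_w[\chi\,\cV F]|&\le C(L/n)^k(E_w|F|)^{1-1/p},\\
|E_w[\chi\,\cV\cV'F]|&\le C(L/n)^{k+k'}(E_w|F|)^{1-1/p}.
\end{align*}
\end{proposition}

The proof realizes $\cV$ by moving the points.

\begin{lemma}[Lifting]\label{l:lift}
Let $\Re w\le0$, and let $v,h$ vanish at $0$ and be analytic with $|v|+|h|\le1$ on $|x|\le4L$. There is a function $d$, depending smoothly on the configuration in $\Omega_K$, such that $\xi=\xi_d$ satisfies $\xi F=\cV F$ on $\Omega_K$ for all test functions.

Moreover, let $\tilde\xi=\xi_{\tilde d}$ with $|\tilde d|+|\partial_x\tilde d|\le1$. On $\Omega_K$, the functions $d$ and $\tilde\xi d$ are bounded in $C^2$, and with respect to $P_w$
\[
|\Div\xi+b\,\nu(Hd_0)|+|\tilde\xi\Div\xi|\le C,
\]
where $d_0$ is deterministic and $\|d_0\|_1\|d_0''\|_1\le C$.
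\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
Write $\chi=\sum_iY_i$ with $Y_i=\chi_{K_i}\prod_{j<i}(1-\chi_{K_j})$. Apply Lemma \ref{l:lift} with $K_i$ in place of $K$ to $(n/4K_i^2)^k\cV$ and $(n/4K_i^2)^{k'}\cV'$, obtaining $\xi$ and $\xi'$. With $\xi^*Y=-\xi Y-Y\Div\xi$,
\[
E_w[Y_i\cV\cV'F]=(4K_i^2/n)^{k+k'}E_w[F\,\xi'^*\xi^*Y_i].
\]
By Lemmas \ref{l:mom}, \ref{l:cut} and \ref{l:lift}, $\|\xi'^*\xi^*Y_0\|_p\le C$. For $i\ge1$ the variable $\xi'^*\xi^*Y_i$ has moments of polynomial size in $K_i$, and it vanishes almost everywhere on $\{\chi_{K_{i-1}}=1\}$. So its $L^p$ norm is at most $CK_i^{-10}$. Use H\"older's inequality and sum over $i$. The first bound is proved in the same way.
\end{proof}

The rest of this section proves Lemma \ref{l:lift}.

\subsection{Trigonometric coordinates}

Set
\[
u=\frac1{2n}\cot\frac x{2n},\qquad \varrho=-\frac{du}{dx}=u^2+\frac1{4n^2}.
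\]
For a polynomial $f$, the residue theorem on the cylinder gives
\begin{equation}\label{e:pair}
\langle\varphi,f\rangle:=\operatorname{Res}_{x=0}\varphi\,df(u)=\sum_jf(u_j)-\frac n2\Big(f\big(\tfrac i{2n}\big)+f\big(-\tfrac i{2n}\big)\Big).
\end{equation}
These functionals include all coordinates of $J_K\varphi$ when $q=f'$ ranges over the polynomials of degree at most $2K$. It is enough to match $\xi$ and $\cV$ on them. Note that $\xi_d\langle\varphi,f\rangle=-\sum_j(d\varrho q)(x_j)$.

For $K\le R\le n$ introduce the angle $\psi=2\arctan(Ru)$. Then
\[
\kappa:=\Big|\frac{d\psi}{dx}\Big|=\frac2R\Big(\sin^2\frac\psi2+\frac{R^2}{4n^2}\cos^2\frac\psi2\Big)\asymp\frac R{R^2+x^2}.
\]
The functions $T_q=q(u)\cos^{2K}(\psi/2)$ are exactly the trigonometric polynomials of degree at most $K$. With $W=\cos^{2K+2}(\psi/2)$ we have, for any function $e$,
\begin{equation}\label{e:We}
\xi_{We}\langle\varphi,f\rangle=-\frac1{2R}\sum_j(\kappa eT_q)(\psi_j).
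\end{equation}
For trigonometric polynomials of degree at most $K$ we use Bernstein's inequality and the bound $\|T\|_\infty^2\le K\|T\|_2^2$. In the rest of this section, primes on functions on the circle and their $L^2$ norms refer to $\psi$.

Let $\psi_w$ be the value of $\psi$ at $x=n\arg w$, with $\arg0=\pi$. Then $|\psi_w|\le R/n$. Set
\[
\omega=1-\eta(10K(\psi-\psi_w)),\qquad \Gamma(T,\tilde T)=\sum_j(\omega\kappa T\tilde T)(\psi_j).
\]
We need two values of $R$. Undecorated symbols refer to $R=K^{1+\eps}$. The symbols $\psi_0,\kappa_0,W_0,\omega_0,T_q^0,\Gamma^0$ refer to $R_0=1000K$. Since $n\ge C_0L$, the function $\omega_0$ vanishes for $|\psi_0|\le1/(20K)$. So it is supported in $|x|\le C_1L$, where $\kappa_0\ge cK^{-3}$.

\begin{lemma}\label{l:gram}
On $\Omega_K$, real trigonometric polynomials of degree at most $K$ satisfy
\[
c\|T\|_2^2\le\Gamma(T,T)\le\sum_j(\kappa T^2)(\psi_j)\le C\|T\|_2^2,\qquad \Gamma^0(T,T)\ge e^{-K^{5\delta}}\|T\|_2^2.
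\]
\end{lemma}
\begin{proof}
By \eqref{e:rigid}, $|\Delta|(\kappa+|\kappa'|)\le CR^{\delta-1}$. So
\[
|\nu(\omega\kappa T^2)|\le\int|\Delta|\,|(\omega\kappa T^2)'|\,d\psi\le CKR^{\delta-1}\|T\|_2^2,
\]
and the same holds without $\omega$. Here $KR^{\delta-1}\to0$. The main term of $\Gamma(T,T)$ is $\frac1{2\pi}\int\omega T^2d\psi\ge\frac{0.6}{2\pi}\|T\|_2^2$. This proves the first claim.

For the second, let $|T|$ be maximal at $\psi_*$, and let $m=\lceil K^{3\delta}\rceil$. Within distance $m/(10K)$ of $\psi_*$ there is an arc of length $m/(20K)$ on which $\omega_0=1$. Its length in $x$ is at least $25m$, so by \eqref{e:rigid} it contains $3m$ points. Taking every third one gives $m$ nodes that are $c\sigma K^{-3}$-separated in $\psi_0$. Lagrange interpolation with remainder gives
\[
\|T\|_\infty\le\frac{(m/10)^m}{m!}\|T\|_\infty+m\Big(\frac{CK^3}\sigma\Big)^m\max_{\rm nodes}|T|.
\]
The first coefficient is below $1/2$, and the second is at most $e^{CK^{4\delta}}$.
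\end{proof}

\subsection{The deterministic part of the lift}

By Cauchy's formula in the variable $u$, both $v$ and $h$ are integrals of $1/(L(u-\alpha))$ against measures of bounded mass on $|\alpha|=1/(2L)$. By linearity, and allowing complex fields, we may assume that one of $v,h$ is this function and the other is zero. In the case of $h$ and of $v$, respectively, \eqref{e:pair} gives
\[
\cV\langle\varphi,f\rangle=-\frac{q(\alpha)}L,\qquad \cV\langle\varphi,f\rangle=\frac{\langle\varphi,\tilde f\rangle}L,\quad \tilde f(u)=\frac{(\varrho q)(u)-(\varrho q)(\alpha)}{u-\alpha}.
\]
In the first case put $d_*=G_q=0$. In the second put
\[
d_*=-\frac{1-\eta(Lu)}{L(u-\alpha)},\qquad G_q=\eta(Lu)\tilde f-(1-\eta(Lu))\frac{(\varrho q)(\alpha)}{u-\alpha}.
\]
The function $G_q$ is defined for any $q$ analytic on the complex disc $\mathbb D=\{|u|\le3/L\}$. It is analytic at $u=\infty$, and with the supremum norm on $\mathbb D$,
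\begin{equation}\label{e:G}
|\partial_u^kG_q|\le CL^{k-1}(1+L|u|)^{-k-1}\|q\|_{\mathbb D}.
\end{equation}
In both cases
\begin{equation}\label{e:l0}
(\cV-\xi_{d_*})\langle\varphi,f\rangle=\nu(G_q)/L+\ell_0(q),\qquad |\ell_0(q)|\le C\|q\|_{\mathbb D}/L,
\end{equation}
with $\ell_0$ deterministic. Indeed, in the second case
\[
L\ell_0(q)=\frac1{2\pi}\int_\R\frac{G_q}\varrho\,du-\frac n2\Big(G_q\big(\tfrac i{2n}\big)+G_q\big(-\tfrac i{2n}\big)\Big),
\]
where $G_q=\tilde f$ near $0$. Subtract $nG_q(0)$ from both terms. Only the even part of $G_q-G_q(0)$ contributes, and it is $O(\min(Lu^2,1/L))\|q\|_{\mathbb D}$.

Next we realize $\ell_0$ on average. Let $D(\psi)=\frac1{2\pi}\sum_k\eta(k/K)e^{ik\psi}$. Convolution with $D$ reproduces trigonometric polynomials of degree at most $K$, and $|D|\le K$ on the real line. By Poisson summation and the bounds on $\eta^{(k)}$,
\begin{equation}\label{e:D}
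|D^{(k)}(\psi)|\le CK^{k+1}e^{-c\sqrt{K|\psi|}},\qquad |\Re\psi|\le\pi,\quad |\Im\psi|\le C/K.
\end{equation}
On $\mathbb D$ we have $|\psi_0|\le C/K$ and $|\cos^{2K}(\psi_0/2)|\asymp1$. By the Hahn--Banach theorem there is a measure $\mathfrak m_0$ of mass $O(1/K)$ on the complex disc $|\psi_0|\le C/K$ with $\int T_q^0\,d\mathfrak m_0=-4\pi R_0\ell_0(q)$. Define
\[
\mathfrak m_{k+1}=(1-\omega_0)(D*\mathfrak m_k)\,d\psi_0,\qquad e=\omega_0\,D*\sum_{k\ge0}\mathfrak m_k.
\]
The mass of $\mathfrak m_1$ is $O(1/K)$, and each later step multiplies the mass by at most $0.4$. The sum telescopes to give $\int eT_q^0\,d\psi_0=\int T_q^0\,d\mathfrak m_0$. So if the sum in \eqref{e:We} is replaced by the integral against $dx/2\pi$, then $\xi_{W_0e}\langle\varphi,f\rangle$ becomes $\ell_0(q)$.

By \eqref{e:D}, $|\partial_{\psi_0}^ke|\le CK^ke^{-c\sqrt{K|\psi_0|}}$. Let
\[
d_\circ=\eta(K^{-\eps}Lu)W_0e,\qquad d_0=d_*+d_\circ.
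\]
As a function of $Lu$, $d_\circ$ is uniformly Schwartz and vanishes near $0$. Hence
\begin{equation}\label{e:d0}
d_0(0)=0,\qquad \operatorname{supp}d_0\subset[-C_1L,C_1L],\qquad |\partial_x^kd_0|\le CL^{-k}.
\end{equation}

On $\mathbb D$ we have $q=\cos^{-2K}(\psi_0/2)\,D*T_q^0$. Define $q^\flat$ by the same formula with $\eta(K^{-\eps}Lu)T_q^0$ in place of $T_q^0$. For real $|u|\le2K^\eps/L$ we have $|\psi|\le4K^{2\eps-1}$, so $|q|\le C\|T_q\|_\infty$ there. By \eqref{e:D},
\[
\|q^\flat\|_{\mathbb D}\le C\|T_q\|_\infty,\qquad \|q-q^\flat\|_{\mathbb D}\le Ce^{-cK^{\eps/2}}\|T_q^0\|_\infty.
\]
Now \eqref{e:l0} becomes
\begin{equation}\label{e:resid}
(\cV-\xi_{d_0})\langle\varphi,f\rangle=\nu(f_q)+\ell_2(q),\qquad f_q=d_\circ\varrho q+G_{q^\flat}/L.
\end{equation}
Here $\ell_2(q)$ is $\nu(G_{q-q^\flat})/L$ plus a deterministic term of size at most $Ce^{-cK^{\eps/2}}\|T_q^0\|_\infty$, which comes from truncating $W_0e$.

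\subsection{The correction and the divergence}

We remove the error in \eqref{e:resid} exactly. By Lemma \ref{l:gram} there are unique trigonometric polynomials $U,U^0$ of degree at most $K$ with
\[
\Gamma(U,T_q)=-2R\,\nu(f_q),\qquad \Gamma^0(U^0,T_q^0)=-2R_0\ell_2(q)\qquad\text{for all }q.
\]
Set
\[
d_1=W\omega U,\qquad d_2=W_0\omega_0U^0,\qquad d=d_0+d_1+d_2.
\]
By \eqref{e:We} and \eqref{e:resid}, $\xi_dF=\cV F$. It remains to prove the bounds.

Write $Y=O_*(B)$ if $|Y|+|\tilde\xi Y|\le CK^{C\eps}B$ on $\Omega_K$ for every $\tilde\xi$ as in Lemma \ref{l:lift}. The constant in the exponent is absolute. By \eqref{e:rigid}, $\|\Delta\|_2\le CK^{2\delta}$. For deterministic $f$ we have $\nu(f)=-\int\Delta\,df$ and $\tilde\xi\nu(f)=\nu(\tilde d\,\partial_xf)+\frac1{2\pi}\int\tilde d\,df$. Therefore
\begin{equation}\label{e:O1}
\nu(f)=O_*\big(\|f'\|_2+\|f''\|_2/K\big).
\end{equation}

\medskip\noindent{\bf Size of the corrections.} On the support of $d_\circ$ we have $|\psi|\le4K^{2\eps-1}$ and $\varrho=O_*(K^{-4})$. With \eqref{e:G} and Bernstein's inequality this gives
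\begin{equation}\label{e:fq}
f_q^{(k)}=O_*\big(K^{k-4}(1+K|\psi|)^{-2}\big)\|T_q\|_\infty,\qquad k=1,2.
\end{equation}
By \eqref{e:O1}, $\nu(f_q)=O_*(K^{-7/2})\|T_q\|_\infty=O_*(K^{-3})\|T_q\|_2$. Lemma \ref{l:gram} gives
\[
|\tilde\xi\Gamma(T,\tilde T)|\le\sum_j\big|\kappa\,(\omega\kappa T\tilde T)'\big|(\psi_j)\le C\|T\|_2\|\tilde T\|_2,
\]
so $\Gamma^{-1}=O_*(1)$ in the operator norm of $L^2$. Thus $U=O_*(K^{-2})$ in $L^2$ and $U=O_*(K^{-3/2})$ uniformly. The factor $W$ is negligible outside $|\psi|\le K^{\eps-1/2}$, so $(\kappa W)^{(k)}=O_*(K^{k/2-2})$. We conclude that
\begin{equation}\label{e:d1}
d_1^{(k)}=O_*(K^{k-3/2}),\qquad (\kappa d_1)^{(k)}=O_*(K^{k-7/2}).
\end{equation}

The same computation applies to $d_2$. Changing between $\psi$ and $\psi_0$ costs powers of $K$, and each use of $(\Gamma^0)^{-1}$ costs $e^{K^{5\delta}}$. The source $\ell_2$ carries the factor $e^{-cK^{\eps/2}}$, and $5\delta<\eps/2$. So $d_2$, and its contribution to each term below, is $O_*(K^{-10})$. Since $\partial_x=-\kappa\partial_\psi$, the $C^2$ bounds in Lemma \ref{l:lift} follow from \eqref{e:d0} and \eqref{e:d1}.

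\medskip\noindent{\bf The divergence.} Let $k_d(x,y)=\frac{d(x)-d(y)}{2n}\cot\frac{x-y}{2n}$. Differentiating the density of $P_w$ gives
\begin{equation}\label{e:div}
\Div\xi=(1-b)\nu(\partial_xd)+b\,\nu\otimes\nu(k_d)-b\,\nu(Hd)-\frac{2b}n\sum_j(d\qq)(x_j)+\sum_j(\partial_jd)(x_j).
\end{equation}
Here $\partial_j$ differentiates the dependence of $d$ on the point $x_j$. We treat the five terms in order.

By \eqref{e:d0}, $d_0$ is supported in $|\psi|\ge c/K$, and $d_0^{(k)}=O_*(K^{-1}|\psi|^{-1-k})$. There $\kappa^{(k)}=O_*(K^{-1}|\psi|^{2-k})$. With \eqref{e:O1} and \eqref{e:d1}, the first term is $O_*(K^{-1/2})$.

The kernel $k_d$ is the derivative of $\log|\sin\frac{x-y}{2n}|$ along the flow of $d$. The change of variables to $\psi$ is a M\"obius map, so it alters this logarithm by functions of one variable, which $\nu\otimes\nu$ annihilates. We may therefore replace $k_d$ by
\[
-\tfrac12\big(V(\psi)-V(\tilde\psi)\big)\cot\frac{\psi-\tilde\psi}2,\qquad V=\kappa d.
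\]
For $V=e^{im\psi}$ this kernel has $|m|+1$ Fourier modes of total frequency $m$, with coefficients bounded by $1$. So its derivatives of order $k$ have $L^2$ norm at most $C\|V^{(k+1)}\|_2$. The proof of \eqref{e:O1}, used in each variable, bounds the second term by $O_*(\|V'''\|_2+\|V''''\|_2/K)=O_*(K^{-1/2})$.

The operator $H$ is M\"obius invariant up to a sign and an additive constant. So \eqref{e:O1} and \eqref{e:d1} give $\nu(Hd_1)=O_*(K^{-1/2})$. The part $\nu(Hd_0)$ appears in the statement of the lemma. Its derivative $\tilde\xi\nu(Hd_0)$ is bounded by \eqref{e:rigid}, because $|\partial_xHd_0|\le CL/(L+|x|)^2$.

The function $\qq$ and its derivative are bounded on the support of $d_0$, so $d_0$ contributes $O(1)$ to the fourth term and to its derivative. Near $\psi_w$ we have $|d\psi/d\theta|=n\kappa\le CK^{\eps-1}$. Hence $\omega$ vanishes for $|\theta-\arg w|\le cK^{-\eps}$, and $d_1$ contributes $O_*(K^{-3/2})$.

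For the last term, differentiate the equation defining $U$ and use \eqref{e:fq}:
\[
\Gamma(\partial_jU,T_q)=\big(\kappa\,(2Rf_q+\omega\kappa UT_q)'\big)(\psi_j)=\kappa(\psi_j)\,O_*(K^{-3/2})\|T_q\|_\infty.
\]
So $\partial_jU=\kappa(\psi_j)O_*(K^{-1/2})$ uniformly. We have $\sum_j\kappa(\psi_j)\le C$, $|\tilde\xi\kappa(\psi_j)|\le\kappa(\psi_j)$ and $|\tilde\xi\psi_j|\le2/R$. Thus the last term is $O_*(K^{-1/2})$.

For small $\eps$ every $O_*(K^{-1/2})$ term is bounded together with its derivative. This proves Lemma \ref{l:lift}. \qed

\section{A differential equation for removing a point}\label{s:remove}

Let $\mu_n$ be the law of $J_K\log\zeta_n$, and write $\mu_nF=\int F\,d\mu_n$. This section proves the main estimate.

\begin{proposition}[Removing a point]\label{p:step}
Let $K\ge K_0$, $n\ge C_0K^2$ and $p>1$. For measurable $F$ with $|F|\le1$,
\begin{align}
|\mu_{n-1}F-\mu_nF|&\le C\frac{K^2}{n^2}\Big(\mu_n|F|+\frac1n\Big)^{1-1/p},\label{e:step1}\\
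|\mu_{n-1}F-\mu_nF|&\le C\frac{K^4}{n^3}.\label{e:step2}
\end{align}
\end{proposition}

By approximation it suffices to treat test functions.

\subsection{The equation}

Write $w=re^{i\phi}$ with $|\phi-\pi|\le\pi/2$, and set
\[
t=r^2,\quad s=\frac t{1-t},\quad \tau=N(1-t),\quad \vartheta=t\partial_t,\quad \Pi=(1-t)^b\prod_j|e^{i\theta_j}-w|^{-2b}.
\]
In this section germs are functions of $\theta=x/n$, a prime means $\partial_\theta$, and $f^\circ=f-f(0)$. Define
\[
\cL=\vartheta^2+bN\vartheta+b(1-b)s(1+s),\qquad \cY=\sum_j\qq^\circ(\theta_j)\partial_{\theta_j}.
\]

\begin{lemma}\label{l:BPZ}
For every smooth function $G$ of the configuration,
\[
E\big[G\,(\cL-\tfrac14\partial_\phi^2+b\,\qq(0)\partial_\phi)\Pi\big]=-b\,E[\Pi\,\cY G].
\]
\end{lemma}
\begin{proof}
Let $D=w\partial_w=\vartheta-\frac i2\partial_\phi$. Then
\begin{equation}\label{e:DPi}
D\Pi=b(A-s)\Pi,\qquad D^2\Pi=\big(b^2(A-s)^2+bA_2-bs(1+s)\big)\Pi.
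\end{equation}
Since $|a|^2=s(1+a+\bar a)$, the weight $\Pi$ adds
\[
b\sum_ja(a-\bar a)=b(A_2-A)-bs(n+A+\bar A)
\]
to the divergence \eqref{e:loop}. The total divergence, multiplied by $b\Pi$, is therefore
\[
\big(D^2+bND+bs(D-\bar D)+b(1-b)s(1+s)\big)\Pi.
\]
Its real part is $(\cL-\frac14\partial_\phi^2)\Pi$, and $\Re(ia)=\qq$. Finally, rotation invariance gives $E[\Pi\sum_j\partial_{\theta_j}G]=E[G\,\partial_\phi\Pi]$.
\end{proof}

Taking $G=1$, the function $\Psi(t)=E\Pi$ solves $\cL\Psi=0$ with $\Psi(0)=1$. In the variable $-s$ this is the hypergeometric equation. Euler's integral gives
\begin{equation}\label{e:Psi}
\Psi={}_2F_1(1-b,b;bN+1;-s)=E(1+sB)^{b-1},
\end{equation}
where $B$ has the Beta$(b,bN+1-b)$ distribution.

We let the test function move with $w$. Let $\ell(\theta)=\log|e^{i\theta}-w|$, continued analytically from real $\theta$ near $0$. Set
\[
\sg(\theta)=N\theta+\int_0^\theta\pp,\qquad F_w(\varphi)=F\big((\varphi-\ell^\circ)\circ\sg^{-1}\big).
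\]
This is again a test function. For $w=0$ we have $\sg=n\theta$, so $F_w=F(\log\zeta_n)$. For $|w|=1$ we have $\sg=N\theta$. If in addition one point sits at $w$, then $\ell$ cancels its factor, and $F_w=F(\log\zeta_N)$ is computed from the other points.

Call a family of vector fields $\cV_w$ {\bf admissible} if it has order $1$ and size $O(r)$, and the same holds for its derivatives in $\vartheta$ and $\phi$. From $\vartheta\ell^\circ=-\pp^\circ/4$ and $\vartheta\sg=\qq^\circ$ we get $\vartheta F_w=\cU F_w$, where $\cU$ is the admissible field
\[
\dot\varphi=\frac{\pp^\circ}4-\frac{\qq^\circ}{\sg'}(\varphi'-\qq).
\]
In the same way, $\partial_\phi F_w$ is an admissible field applied to $F_w$. By \eqref{e:cot}, the field $\cY$ acts on germs by
\[
\dot\varphi=-\qq^\circ\varphi'+\Big(\frac{\Re A}2+\frac n4\Big)\pp^\circ+\Im A\,\qq^\circ.
\]
Since $\sg'=N+\pp$ and $s\pp^\circ$ is $O(t|\theta|)$, it follows that on test functions
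\begin{equation}\label{e:Y}
\cY=N\cU+(\Re A-s)\cV_1+\Im A\,\cV_2+\cV_3
\end{equation}
with admissible $\cV_1,\cV_2,\cV_3$ that do not depend on $K$.

Apply Lemma \ref{l:BPZ} to $G=\chi F_w$. With $\langle Y\rangle=E[Y\Pi]=\Psi E_wY$,
\[
E[G\,\cL\Pi]=\cL\langle G\rangle-2\vartheta\langle\chi\,\cU F_w\rangle+\langle\chi\,\vartheta^2F_w\rangle-bN\langle\chi\,\cU F_w\rangle.
\]
The last term cancels against the first term of \eqref{e:Y}. By \eqref{e:DPi},
\[
b(\Re A-s)\Pi=\vartheta\Pi,\qquad b\,\Im A\,\Pi=-\tfrac12\partial_\phi\Pi,
\]
so the random coefficients in \eqref{e:Y} become derivatives in $w$.

Now integrate against a smooth weight $\omega(\phi)$ compactly supported in $|\phi-\pi|<\pi/2$, and move all $\phi$-derivatives off $\Pi$. For
\[
g(t)=\int\omega(\phi)\,E_w[\chi F_w]\,d\phi
\]
we obtain
\begin{equation}\label{e:ODE}
\cL(g\Psi)=\vartheta(X\Psi)+(Y_1+Y_2+Y_3+Y_4)\Psi.
\end{equation}
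The terms have the following form.
\begin{itemize}
\item $X$ and $Y_1$ are finite sums of integrals $\int\tilde\omega\,E_w[\chi\,\cV F_w]d\phi$, with $\cV$ admissible and $\tilde\omega$ equal to $\omega$, $\partial_\phi\omega$ or $\omega\qq(0)$, $\omega\partial_\phi\qq(0)$.
\item $Y_2$ is a finite sum of integrals $\int\omega\,E_w[\chi\,\cV\cV'F_w]d\phi$, with $\cV,\cV'$ admissible.
\item $Y_3=-b\int\omega\,E_w[F_w\cY\chi]d\phi$.
\item $Y_4=\int\omega^\dagger\,(E_w[\chi F_w]-E[\chi F])d\phi$, with $\omega^\dagger=\frac14\partial_\phi^2\omega+b\,\partial_\phi(\omega\qq(0))$.
\end{itemize}
The constant could be subtracted in $Y_4$ because $\int\omega^\dagger d\phi=0$. We have $|\qq^\circ|\le Cr/(1-t)$, and $\qq^\circ$ has derivative $O(r)$ near $0$. So Lemma \ref{l:cut} gives $|Y_3|\le Crn^{-5}/\tau$.

\subsection{The boundary value}

Let $E^{N}$ be the expectation for the circular beta ensemble with $N$ points. Let $\chi^\phi$ be the value of $\chi$ on these points together with one more point at $\phi$.

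\begin{lemma}\label{l:limit}
There is a constant $c_n\asymp n^{1-b}$, independent of $F$ and $K$, such that
\[
\int\omega\,E^N[\chi^\phi F(\log\zeta_N)]\,d\phi=\lim_{t\to1}\Big(g+c_n^{-1}(1-t)^b\,\Psi\,\vartheta g\Big).
\]
\end{lemma}
\begin{proof}
Let $\tilde\Pi=(1-t)^{-b}\Pi$. Then $\vartheta\tilde\Pi=\frac b2(\sum_j\pp(\theta_j)-n)\tilde\Pi$. In $(1-t)^{2b}E[G\,\vartheta\tilde\Pi]$, assume by symmetry that $e^{i\theta_n}$ is the point nearest to $w$, at the price of a factor $n$. Relative to the law of $N$ points and a uniform $\theta_n$, the density times $\tilde\Pi$ is
\[
\frac{Z_N}{Z_n}\,|e^{i\theta_n}-w|^{-2b}\prod_{k<n}\Big|\frac{e^{i\theta_k}-e^{i\theta_n}}{e^{i\theta_k}-w}\Big|^{2b}.
\]
The product is at most $4^{bN}$, and $\pp(\theta_k)\le\pp(\theta_n)$. The function $(1-t)^{2b}\pp(\theta_n)|e^{i\theta_n}-w|^{-2b}$ is a constant multiple of an approximate identity at $\phi$. Dominated convergence gives
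\[
(1-t)^{2b}E[G\,\vartheta\tilde\Pi]\to c_nE^N[\chi^\phi F(\log\zeta_N)],\qquad (1-t)^{2b}E\tilde\Pi\to0,
\]
with $c_n=c_\beta nZ_N/Z_n\asymp n^{1-b}$. Since $\vartheta G$ is bounded, the same limit holds for $(1-t)^{2b}\vartheta E[G\tilde\Pi]$. With $G=1$ we get $(1-t)^{2b}\vartheta E\tilde\Pi\to c_n$. Now apply the product rule to $g\,E\tilde\Pi$.
\end{proof}

Lemma \ref{l:ode} in the appendix solves \eqref{e:ODE} by a formula that is linear in $(X,Y)$, where $Y=Y_1+\dots+Y_4$. Since $c_n^{-1}(1-t)^b\asymp\tau^b/n$, it gives the following. If $|X|\le r$ and $|Y|\le r(1+1/\tau)$, then
\begin{equation}\label{e:solve}
|g(t)-g(0)|\le\frac{Cr}n,\qquad c_n^{-1}(1-t)^b\Psi|\vartheta g|\le\frac Cn\quad\text{for }\tau\le1.
\end{equation}

\subsection{Proof of the first order bound}

Fix a closed arc $\mathcal I$ in $|\phi-\pi|<\pi/2$, and set
\[
\cE=\frac Ln\sup_t\Big(\int_{\mathcal I}E_w|F_w|\,d\phi\Big)^{1-1/p}.
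\]
Let $\delta_k$ be the supremum of $|g(t)-g(0)|/r$ over $t$ and over weights supported in $\mathcal I$ with $\|\omega\|_{C^k}\le1$.

For $r\le1/2$ we have $|\partial_r\log\Pi|\le Cn$, and Proposition \ref{p:smooth} bounds $E_w[\chi\,\partial_rF_w]$. So $\delta_0\le Cn$. Proposition \ref{p:smooth} also gives $|X|+|Y_1|+|Y_2|\le Cr\cE$. If $\|\omega\|_{C^{k+2}}\le1$, then $|Y_4|\le Cr\delta_k$. By \eqref{e:solve},
\[
\delta_{k+2}\le C(\cE+n^{-5}+\delta_k)/n.
\]
Five iterations give
\begin{equation}\label{e:delta}
\delta_{10}\le C(\cE/n+n^{-4})\le CL/n^2.
\end{equation}

Now fix a weight $\omega\ge0$ with integral one. Lemma \ref{l:limit} and \eqref{e:solve} give
\[
\Big|\int\omega\,E^N[\chi^\phi F]\,d\phi-E[\chi F]\Big|\le C(\cE/n+n^{-4}).
\]
For $F=1$ the terms $X,Y_1,Y_2$ vanish, so $\cE$ may be dropped. This shows that $\int\omega E^N[1-\chi^\phi]d\phi\le Cn^{-4}$. We can therefore remove both cutoffs:
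\begin{equation}\label{e:first}
|\mu_NF-\mu_nF|\le C(\cE/n+n^{-4}).
\end{equation}

The bound $\delta_{10}\le CL/n^2$ extends by approximation to measurable functions bounded by one. Apply it to $|F|$, with a larger arc and a weight $\omega\ge\mathbf 1_{\mathcal I}$. This gives $\int_{\mathcal I}E_w|F_w|d\phi\le C(\mu_n|F|+1/n)$. Now \eqref{e:first} implies \eqref{e:step1}.

\subsection{Proof of the second order bound}

The terms $Y_2$ and $Y_4$ are $O(rL^2/n^2)$, by Proposition \ref{p:smooth} and \eqref{e:delta}. The term $Y_3$ is negligible. We identify $X$ and $Y_1$ to the same accuracy.

On germs $\Phi(x)$ consider the dilation $\cS$, given by $\dot\Phi=(x/n)\partial_x\Phi$, and the shift $\cH$, given by $\dot\Phi=x/n$. We have $(\cS F)_w=\cS_wF_w$ and $(\cH F)_w=\cH_wF_w$, where $\cS_w$ and $\cH_w$ are the fields
\[
\dot\varphi=\frac{\sg}{n\sg'}(\varphi'-\qq),\qquad \dot\varphi=\frac\sg n.
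\]
They have order $1$ and bounded size. By matching first derivatives at $0$, every admissible field equals $\alpha_1(w)\cS_w+\alpha_2(w)\cH_w$ plus a field of order $2$ and size $O(r)$. The coefficients $\alpha_i$ and their $\phi$-derivatives are $O(r)$. By Proposition \ref{p:smooth}, the field of order $2$ contributes $O(rL^2/n^2)$.

Let $F^\cS=F\circ e^{\cS}-F$, a test function bounded by $2$. Taylor's formula gives
\[
F^\cS-\cS F=\int_0^1(1-\lambda)\,\cS^2(F\circ e^{\lambda\cS})\,d\lambda.
\]
By Proposition \ref{p:smooth}, $E_w[\chi\,\cS_wF_w]=E_w[\chi F_w^\cS]+O(L^2/n^2)$. After integration in $\phi$, the bound \eqref{e:delta} lets us replace $E_w[\chi F_w^\cS]$ by $\mu_nF^\cS$. The same applies to $F^\cH=F\circ e^\cH-F$.

So each of $X$ and $Y_1$ has the form
\[
\bar\alpha_1(t)\,\mu_nF^\cS+\bar\alpha_2(t)\,\mu_nF^\cH+O(rL^2/n^2),
\]
where the real functions $\bar\alpha_i=O(r)$ do not depend on $F$ or $K$. Use the linearity of the solution formula, \eqref{e:solve} and Lemma \ref{l:limit}, passing to a subsequence of $t\to1$. We get real numbers $c_1,c_2=O(1/n)$, independent of $F$ and $K$, with
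\begin{equation}\label{e:second}
\mu_NF-\mu_nF=c_1\,\mu_nF^\cS+c_2\,\mu_nF^\cH+O(L^2/n^3).
\end{equation}
This extends to all measurable $F$ bounded by one.

To find $c_1$ and $c_2$ we use the well-known fact that $\zeta_n'(0)=-\frac1{2n}\sum\cot(\theta_j/2)$ is Cauchy with scale $1/2$ for every $n$. Indeed, $1+2A(z)/n$ has positive real part in the disc and equals $1$ at $0$. The mean value property and rotation invariance give $Ee^{i\lambda\zeta_n'(0)}=e^{-|\lambda|/2}$.

Take $K=K_0$ and $F(\Phi)=e^{i\partial_x\Phi(0)}$ in \eqref{e:second}. The left side vanishes, so
\[
c_1\big(e^{-e^{1/n}/2}-e^{-1/2}\big)+c_2e^{-1/2}(e^{i/n}-1)=O(n^{-3}).
\]
The imaginary part gives $c_2=O(n^{-2})$, and then the real part gives $c_1=O(n^{-2})$. For general $K$ and $F$, Proposition \ref{p:smooth} with $w=0$ shows that $\mu_nF^\cS$ and $\mu_nF^\cH$ are $O(L/n)$. Now \eqref{e:second} gives \eqref{e:step2}. \qed

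\section{Construction of the couplings}\label{s:coupling}

\begin{proof}[Proof of Theorem \ref{t:TV}(i)]
Since $\TV_K(n)$ increases with $K$ and is at most $1$, we may assume $K\ge K_0$ and $n\ge C_0K^2$. By \eqref{e:step2}, the laws $\mu_n$ converge in total variation at rate $K^4/n^2$. By \eqref{e:VV} the limit is the law $\mu_\infty$ of $J_K\log\zeta_\infty$.
\end{proof}

Next we turn agreement of coefficients into a bound on the functions.

\begin{lemma}\label{l:growth}
Let $K_n\ge n^{1/3}$. In any coupling, almost surely for all large $n$, the equality $J_{K_n}\log\zeta_n=J_{K_n}\log\zeta_\infty$ implies
\[
|\zeta_n(z)-\zeta_\infty(z)|\le3K_n^{-K_n/10}\,|z|e^{|z|^2},\qquad z\in\mathbb C.
\]
\end{lemma}
\begin{proof}
Let $\zeta$ be $\zeta_n$ or $\zeta_\infty$, with zeros $\lambda$. Hadamard's factorization gives
\[
\log|\zeta(z)|\le|\zeta'(0)z|+C|z|^{3/2}\sum|\lambda|^{-3/2}.
\]
If the coefficients agree, then $\zeta'(0)$ and $\sum\lambda^{-2}$ are the same for both functions. By \eqref{e:lin}, the number of zeros of $\zeta_n$ in a unit interval has bounded moments. So does $\sum_{|\lambda|\ge1}|\lambda|^{-3/2}$. By the Borel--Cantelli lemma, for large $n$ both functions satisfy $\log|\zeta(z)|\le n^{1/100}|z|^{3/2}$ for $|z|\ge1$.

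Cauchy's estimate now bounds their $k$th Taylor coefficients by $k^{-3k/5}$ for $k\ge n^{1/3}$. Finally,
\[
2\sum_{k>K}k^{-3k/5}|z|^k\le2K^{-K/10}|z|\sum_{k\ge0}\frac{|z|^k}{\sqrt{k!}}\le3K^{-K/10}|z|e^{|z|^2}.\qedhere
\]
\end{proof}

If $a_n=o(\sqrt n\log n)$, choose $n^{1/3}\le K_n=o(\sqrt n)$ with $K_n\log K_n\ge10a_n+30$ for large $n$. Couple the first $K_n$ coefficients of $\zeta_n$ maximally with those of $\zeta_\infty$. Theorem \ref{t:TV}(i) and Lemma \ref{l:growth} give the ``if'' part of Theorem \ref{t:main}(ii).

For the almost sure statement, the probabilities $\TV_{K_n}(n)$ are not summable. We show instead that the densities converge almost surely, and use a single uniform variable for all $n$. This is the idea behind Thorisson's coupling in widening windows \cite{Th}.

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
We may assume $\gamma>0$. Let $\alpha=(1-\gamma)/2$. For a large power of two $M$ set
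\[
\epsilon=(\log M)^{-\alpha},\qquad K=\lfloor\epsilon\sqrt M\rfloor.
\]
For this $K$, let $f_n$, $M\le n\le\infty$, be the densities of the $\mu_n$ with respect to a common dominating measure. Put
\[
\Sigma=\sum_{n>M}|f_n-f_{n-1}|,\qquad B=\{\Sigma>\epsilon f_\infty\},\qquad y=\epsilon^{-1}\int_B\Sigma.
\]
Then $|f_n-f_\infty|\le\Sigma$, so $\mu_\infty(B)\le y$ and $\mu_n(B)\le2y$. Apply \eqref{e:step1} to $F=\mathbf 1_B\operatorname{sign}(f_n-f_{n-1})$ and sum over $n>M$:
\[
\epsilon y\le C\epsilon^2(2y+1/M)^{1-1/p}.
\]
With $p=2/\alpha$ this gives $\mu_\infty(B)\le1/M+C(\log M)^{-2}$, which is summable over powers of two.

Let $K_n$ be the value of $K$ for the block $M\le n<2M$, and let $\rho_n$ be the ratio $f_n/f_\infty$ evaluated at $J_{K_n}\log\zeta_\infty$. By the Borel--Cantelli lemma, $\rho_n\to1$ almost surely.

Sample $\zeta_\infty$ and an independent uniform variable $U$ on $(0,1)$. If $U\le\rho_n$, set $J_{K_n}\log\zeta_n=J_{K_n}\log\zeta_\infty$. Otherwise sample these coefficients from the density proportional to $(f_n-f_\infty)_+$. Then sample $\zeta_n$ from its conditional law given the coefficients. For small $n$ take $\zeta_n$ independent.

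Each $\zeta_n$ has the correct law, and the coefficients agree for all large $n$. Since $K_n\log K_n\ge10\sqrt n\log^\gamma n$ eventually, Lemma \ref{l:growth} gives the claim for large $n$. For the finitely many other $n$, the function $\zeta_n-\zeta_\infty$ has exponential type and vanishes at $0$, so it is absorbed in $C$.
\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection{No coupling is faster}

\begin{proposition}\label{p:lower}
Let $c_0>0$. There are no couplings along any sequence $n\to\infty$ with
\[
P\Big(\sup_{|z|\le1}|\zeta_n-\zeta_\infty|\le e^{-c_0\sqrt n\log n}\Big)\to1.
\]
\end{proposition}

This proves the ``only if'' part of Theorem \ref{t:main}(ii). Together with Lemma \ref{l:growth} and Theorem \ref{t:TV}(i), it also proves Theorem \ref{t:TV}(iii). The proof propagates the agreement to distance of order $n$, where the two functions have different fluctuations.

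\begin{proof}
For $\Im z>0$ and $n\le\infty$ let $m_n=\zeta_n'/\zeta_n+i/2$. For finite $n$ this equals $-\frac inA(e^{iz/n})$. Lemma \ref{l:mom} and convergence in law give $\|m_n(z)\|_p\le C/\Im z$ for $n\le\infty$. For $y\le n$ they also give
\begin{equation}\label{e:vars}
\begin{aligned}
E|m_n(iy)|^2&=\frac1{4bn^2\sinh^2(y/n)}+O(y^{-3}),\\
E|m_\infty(iy)|^2&=\frac1{4by^2}+O(y^{-3}).
\end{aligned}
\end{equation}

Let $\zeta$ be $\zeta_n$ or $\zeta_\infty$, and fix $0<a\le1$. Integrate the logarithmic derivative from $i$ to $ia\sqrt n$ and then horizontally. This gives
\[
\sup_{|x|\le\sqrt n}\Big|\log|\zeta(x+ia\sqrt n)|-a\sqrt n/2\Big|=o(\sqrt n)\quad\text{in probability}.
\]
The zeros are real, so $|\zeta(x+iy)|$ increases with $|y|$. Hence, with probability tending to one, $|\zeta|\le e^{\sqrt n}$ on $|z|\le\sqrt n$, and $|\zeta|\ge1$ for $|\Re z|\le\sqrt n$, $\Im z\ge a\sqrt n$.

Suppose that the couplings exist. By the three circles theorem, with probability tending to one,
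\[
\sup_{|z|\le4a\sqrt n}|\zeta_n-\zeta_\infty|\le2e^{\sqrt n}(4a)^{2c_0\sqrt n}\le e^{-2\sqrt n},
\]
if $a$ is small in terms of $c_0$. Let $h=m_n-m_\infty$. Cauchy's estimate for $\log(\zeta_n/\zeta_\infty)$ then gives $|h(z)|\Im z\le e^{-\sqrt n}$ on the disc $|z-2ia\sqrt n|\le a\sqrt n/2$.

Fix $0<\tau<1$, and consider the circle with center $i\tau n$ through $2ia\sqrt n$. A fraction at least $a/(2\pi\tau\sqrt n)$ of it lies in that disc. The average of $\log\Im z$ over the circle is at least $\log(\tau n/2)$. Since $\log|h|$ is subharmonic, Jensen's inequality gives
\[
\tau n\,|h(i\tau n)|\le2e^{-a/(2\pi\tau)}\operatorname{avg}\big(1+|h(z)|\Im z\big),
\]
with the average taken over the circle. This average has bounded moments. So does the left side, which controls the exceptional event. Therefore
\[
\limsup_n\|\tau n\,h(i\tau n)\|_2\le Ce^{-a/(2\pi\tau)}.
\]
By \eqref{e:vars}, the same quantity is at least $(1-\tau/\sinh\tau)/(2\sqrt b)\ge c\tau^2$. This is a contradiction for small $\tau$.
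\end{proof}

\subsection{The power of $n$ is sharp}

The last argument is a Stein-type identity for four coefficients.

\begin{proof}[Proof of Theorem \ref{t:TV}(ii)]
Write $\log\zeta_n=-\sum s_kz^k/k$. For $k\ge2$, $s_k$ is the sum of $\lambda^{-k}$ over the zeros, so $|s_3|\le s_2^{3/2}$ and $0\le s_4\le s_2^2$. In the notation of Section \ref{s:smooth},
\[
s_1=\sum u_j,\quad s_2=\sum\varrho_j,\quad s_3=\sum u_j\varrho_j,\quad s_4=\sum\varrho_j\Big(u_j^2+\frac1{12n^2}\Big).
\]
Consider the vector field $\xi=\xi_u$. We have $k_u(x,y)=-u(x)u(y)-1/(4n^2)$, and so under $P_0$
\[
\xi s_1=-s_3,\qquad \xi s_2=-2s_4+\frac{s_2}{6n^2},\qquad \Div\xi=-(1-b)s_2-b\big(s_1^2+\tfrac14\big).
\]
Let $f\in C_c^\infty(\R^2)$. Then $f(s_1,s_2)$ vanishes near the singularities of $\xi$. Define
\[
F=s_3\partial_1f+2s_4\partial_2f+\big((1-b)s_2+b(s_1^2+\tfrac14)\big)f.
\]
This function does not depend on $n$. It is bounded and continuous on the set where the two inequalities above hold. Integration by parts gives
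\[
\mu_nF=\frac1{6n^2}\,\mu_n[s_2\partial_2f],\qquad\text{and hence}\qquad \mu_\infty F=0.
\]
We can choose $f$ with $\mu_\infty[s_2\partial_2f]\ne0$. Otherwise the $(s_1,s_2)$-marginal of the nonzero measure $s_2\mu_\infty$ would be invariant under shifts of $s_2$, although it is supported in $s_2>0$. For such $f$ we get $\TV_4(n)\ge c/n^2$ for large $n$.
\end{proof}

\appendix
\section{Bounds for a hypergeometric equation}

We use the notation of Section \ref{s:remove}, and set $m=\vartheta\log\Psi$. Since $\cL\Psi=0$, the equation $\cL(g\Psi)=\vartheta(X\Psi)+Y\Psi$ is equivalent to
\begin{equation}\label{e:y}
\vartheta y+(bN+2m)y=Y-(bN+m)X,\qquad y=\vartheta g-X.
\end{equation}
The solution with $y$ bounded near $t=0$ is
\begin{equation}\label{e:sol}
\begin{aligned}
y(t)&=\frac1{t^{bN}\Psi^2}\int_0^tv^{bN}\big[\Psi^2\,(Y-(bN+m)X)\big](v)\,\frac{dv}v,\\
g(t)-g(0)&=\int_0^t(X+y)\,\frac{dv}v.
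\end{aligned}
\end{equation}
These formulas make sense for measurable $X$ and $Y$.

\begin{lemma}\label{l:ode}
If $|X|\le r$ and $|Y|\le r(1+1/\tau)$, then the solution \eqref{e:sol} satisfies $|g(t)-g(0)|\le Cr/N$. For $\tau\le1$ it also satisfies $\tau^b\Psi|\vartheta g|\le C$.
\end{lemma}
\begin{proof}
In \eqref{e:Psi}, the variable $NB$ has bounded moments, and its density on $(0,1]$ is comparable to $x^{b-1}$. Also
\[
m=(b-1)(1+s)\,E[sB(1+sB)^{b-2}]/\Psi.
\]

First let $\tau\ge1$, so that $s\le N$. Then $\Psi\asymp1$ and $|m|\le Cs(1+s)/N\le CN$. By \eqref{e:sol}, $|y|\le Cr$. Rewrite \eqref{e:y} as
\[
bN(X+y)=Y-\vartheta y-m(X+2y),
\]
and integrate against $dt/t$. Since $s(1+s)\,dt/t=ds$, we have $\int|m|\,dt/t\le C$ on this range. So $|g(t)-g(0)|\le Cr/N$.

Now let $\tau\le1$. Then $t^{bN}\asymp1$ and $|m|\le CN/\tau$. By \eqref{e:sol},
\[
|y|\le C\Psi^{-2}\Big(1+\int_\tau^1\Psi^2\,\frac{d\tau'}{\tau'}\Big),\qquad \Psi\asymp E(1+NB/\tau)^{b-1}.
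\]
If $b\ge1$, then $\Psi\asymp\tau^{1-b}$, so $|y|\le C\log(2/\tau)$.

If $b<1$, then $c\tau^b\le\Psi\le C\tau^{\min(b/2,1-b)}$, so $|y|\le C\Psi^{-2}$. Moreover,
\[
\Psi\ge c\tau^{1-b}\int_\tau^1x^{2b-2}dx=c\sqrt\tau\int_\tau^1\Big(\frac{x^2}\tau\Big)^{b-1/2}\frac{dx}x\ge\frac c2\sqrt\tau\log\frac1\tau,
\]
since the last integrand is at least $1/x$ on one of the intervals $[\tau,\sqrt\tau]$ and $[\sqrt\tau,1]$.

In both cases $\int_0^1|y|\,d\tau\le C$ and $\tau^b\Psi(1+|y|)\le C$. The two claims follow.
\end{proof}

\end{document}
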